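\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}

\title{Embedding simply connected 2-complexes in 3-space:\\ \Large one obstruction for each prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a simply connected 2-dimensional simplicial complex embeds in 3-space if and only if, for every prime $p$, no $p+1$ faces at an edge form a `$p$-twist'. Nothing is assumed about the link graphs, and the complex is not modified. For locally 2-connected complexes we obtain a Kuratowski-type theorem whose list consists of the cones over $K_5$ and $K_{3,3}$ and one complex for each prime. No finite extension of this list suffices once link graphs may have cutvertices.
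\end{abstract}

\section{Introduction}

By Kuratowski's theorem, $K_5$ and $K_{3,3}$ are the only obstructions to the planarity of a graph. Answering questions of Lov\'asz, Pardon and Wagner, Carmesin \cite{C1} found a counterpart in three dimensions. The \emph{link graph} $L(v)$ of a 2-dimensional simplicial complex has the edges at $v$ as its vertices and the faces at $v$ as its edges. The complex is \emph{locally $k$-connected} if all its link graphs are $k$-connected. Carmesin proved that a simply connected locally 3-connected complex embeds in 3-space if and only if it has no `space minor' in a certain finite list $\mathcal Z$. In \cite{Cmono} the list has nine members.

For complexes that are not locally 3-connected, the best characterisation known to us is also due to Carmesin \cite{C5,Cmono}. It excludes from all \emph{stretchings} of the complex the list $\mathcal Z$ and a two-parameter family of `torus crossing obstructions'. Stretching adds new faces and is applied repeatedly, so the obstruction is found in an auxiliary complex. Likewise, the polynomial algorithms of Fulek and T\'oth \cite{FT} and of Bl\"asius, Fink and Rutter \cite{BFR} meet an obstruction only at the end of a sequence of modifications. Here we describe the obstructions in terms of the given complex.

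\vspace{.3cm}

A \emph{triod} $[a,b,c]_{v,e}$ of a complex $C$ consists of an edge $e$, an endvertex $v$ of $e$, and an ordered triple of distinct faces at $e$. We omit the subscripts if they are the same throughout a formula. The \emph{triod group} $\Acal(C)$ is the abelian group generated by the triods, subject to the following relations.
\begin{itemize}
\item[(T1)] $[a,b,c]=[b,c,a]=-[b,a,c]$ and $[a,b,c]=[x,a,b]+[x,b,c]+[x,c,a]$.
\item[(T2)] $[a,b,c]_{v,e}=-[a,b,c]_{w,e}$ if $e=vw$.
\item[(T3)] $[a,b,c]_{v,e}=-[a^*,b^*,c^*]_{v,f}$ if three internally disjoint paths of $L(v)$ leave $e$ through $a,b,c$ and arrive at $f$ through $a^*,b^*,c^*$, respectively.
\item[(T4)] $[a,b,c]_{v,e}=[a,b,d]_{v,e}$ if two cycles of $L(v)$ meet only in $e$, one using $a,b$ and the other $c,d$.
\end{itemize}
An embedding in 3-space gives every triod a sign, which records the cyclic order of its faces. These signs satisfy the relations. For a prime $p$, a \emph{$p$-twist} consists of distinct faces $x,y_1,\dots,y_p$ at an edge such that in $\Acal(C)$
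\[
[x,y_1,y_2]=[x,y_2,y_3]=\dots=[x,y_p,y_1].
\]
In an embedding, walking around the edge from $x$ in a suitable direction, we would have to meet each $y_i$ before $y_{i+1}$, and $y_p$ before $y_1$. So twists are obstructions. Our main result says that there are no others.

\begin{thm}\label{main}
A simply connected 2-dimensional simplicial complex embeds in 3-space if and only if it has no $p$-twist for any prime $p$.
\end{thm}

\begin{eg}\label{examples}
In the cone over $K_{3,3}$, take the triods $t_1,t_2,t_3$ at the three vertices of one class of $K_{3,3}$, each listing the other class in the same order. By (T3) we have $t_1=-t_2=t_3=-t_1$. This is a 2-twist.

Let $M_p$ be obtained from a circle by attaching two annuli, each along one boundary component, the first winding once and the second $p$ times. Thus $M_2$ is a M\"obius strip with an annulus attached along its central cycle. Carrying triods around the circle by (T2) and (T3) yields a $p$-twist. With discs in place of the annuli we get a simply connected locally 2-connected complex $\hat M_p$. It has no $q$-twist with $q\neq p$ (Example~\ref{primes}), so every prime is needed.
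\end{eg}

If the link graphs are 2-connected, we can make the obstructions geometric. An \emph{immersed graph} in $C$ is a finite connected graph with a locally injective homomorphism to the 1-skeleton. Its \emph{link} is the graph that bounds a thin neighbourhood of it. An \emph{immersed space minor} is obtained by passing to immersed complexes, contracting edges, and splitting edges at an endvertex. Precise definitions are in Sections~\ref{periodic} and~\ref{minors}. This relation differs from that of \cite{C1}: it has immersions and edge splittings but no contractions of faces. Let $\Pcal$ consist of the cones over $K_5$ and $K_{3,3}$ and the complexes $M_p$ for all primes $p$.

\begin{thm}\label{kura}
For a simply connected locally 2-connected 2-dimensional simplicial complex $C$, the following are equivalent.
\begin{enumerate}
\item $C$ embeds in 3-space.
\item Every immersed tree has a planar link, and no immersed graph with exactly one cycle has in its link two disjoint cycles whose winding numbers are $1$ and a prime.
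\item $C$ has no immersed space minor in $\Pcal$.
\end{enumerate}
\end{thm}

One would like to remove the last connectivity assumption by adding finitely many complexes to $\Pcal$. This is impossible.

\begin{thm}\label{sharp}
There is no finite set $\mathcal F$ such that the simply connected 2-dimensional simplicial complexes embeddable in 3-space are those without an immersed space minor in $\Pcal\cup\mathcal F$.
\end{thm}

{\bf Earlier work used here.}
The three reductions in Section~\ref{construct} are variants of operations from \cite{C5,FT,BFR}. In particular, the treatment of two cutvertices by a bipartite graph comes from \cite{FT,BFR}, and the case of a permutation with cycles of equal length is in \cite{C5}. What is new is that a linear invariant survives all reductions and carries the final obstruction back to one edge of $C$. For approximating maps of graphs by embeddings, Fulek and Kyn\v{c}l \cite{FK} proved that a linear obstruction is complete up to windings in iterated derivatives. Lasheras \cite{Las} gave a $\Zbb_2$-valued obstruction to thickening fake surfaces. Relations like (T1), (T3) and (T4) are familiar from the homology of graph braid groups, see \cite{KP}.

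\vspace{.3cm}

{\bf Organisation of the paper.}
Section~\ref{rot} introduces a linear relaxation of planar rotation systems. In Section~\ref{construct} we pass from the relaxation back to rotation systems and prove Theorem~\ref{main}. Section~\ref{periodic} analyses immersed graphs with one cycle. Theorems~\ref{kura} and~\ref{sharp} are proved in Section~\ref{minors}.

Complexes are finite and at most 2-dimensional. In the theorems above every vertex and edge lies in a face, as in \cite{C1}. Graphs may have loops and parallel edges.

\section{Rotation systems and forms}\label{rot}

In this section we express the planarity of rotation systems by linear equations.

A \emph{dart} of a graph is a half of an edge, and $D_u$ denotes the set of darts at a vertex $u$. A \emph{link system} is a graph $L$ with finite components, together with a fixed-point-free involution $u\mapsto u'$ of its vertices and an involution $a\mapsto a'$ of its darts that maps $D_u$ onto $D_{u'}$. We call $u$ and $u'$ \emph{partners}. The link system of a complex is the disjoint union of its link graphs, where the two vertices arising from an edge are partners.

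A \emph{rotator} at $u$ is an oriented cyclic order of $D_u$. A choice of rotators on a graph is \emph{planar} if it comes from embeddings of the components in oriented spheres. A \emph{planar rotation system} of a link system, or of its complex, is a planar choice in which partners have reverse rotators. We use topology through the following theorem. Its first part is due to Neuwirth \cite{Neu}, see also \cite{Sko}. Its second part is \cite[Theorem 1.1]{C2} and rests on Perelman's theorem.

\begin{thm}\label{top}
A simplicial complex has a planar rotation system if and only if it embeds in some orientable 3-manifold. If it is simply connected, this holds if and only if it embeds in 3-space.
\end{thm}

For $I\subseteq D_u$, let $Z(I)$ be the group of integer combinations of darts in $I$ with coefficient sum zero. A \emph{form} $\omega$ on $L$, with values in an abelian group $A$, consists of biadditive maps $\omega_u\colon Z(D_u)\times Z(D_u)\to A$ with $\omega_u(x,x)=0$. For distinct $a,b,c\in D_u$ we write
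\[
\omega(a,b,c)=\omega_u(b-a,c-a).
\]
These values satisfy (T1). Conversely, any values satisfying (T1) come from a unique form, because for a fixed dart $x$ the elements $a-x$ are a basis of $Z(D_u)$. A form is \emph{twist-free} if there are no prime $p$ and distinct darts $x,y_1,\dots,y_p$ at a vertex such that the values $\omega(x,y_i,y_{i+1})$, $i\in\Zbb_p$, are all equal.

A \emph{flow} $z$ is an integer combination of directed cycles of $L$. The amounts that leave $u$ through its darts define $z_u\in Z(D_u)$. Put
\[
\langle z,\tilde z\rangle=\sum_u\omega_u(z_u,\tilde z_u).
\]
The form is \emph{planar} if
\begin{itemize}
\item[(P1)] $\omega(a',b',c')=-\omega(a,b,c)$ for all triples, and
\item[(P2)] $\langle z,\tilde z\rangle=0$ for all flows $z,\tilde z$.
\end{itemize}

\begin{lem}\label{relations}
A form satisfies {\rm(P2)} if and only if its values satisfy {\rm(T3)} and {\rm(T4)}.
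\end{lem}

\begin{proof}
For two suitably directed cycles as in (T4), the pairing is $\omega(a,b,c)-\omega(a,b,d)$. For paths $P_a,P_b,P_c$ as in (T3), the pairing of $P_b-P_a$ and $P_c-P_a$ is $\omega(a,b,c)+\omega(a^*,b^*,c^*)$, since the two flows agree at the inner vertices of $P_a$. So (P2) implies the relations. For the converse, the fundamental cycles of a spanning forest generate all flows. Any two of them are disjoint or form one of these two configurations.
\end{proof}

Rotators define a form with values in $\Zbb$: let $\omega(a,b,c)$ be $1$ if $a,b,c$ occur in this cyclic order, and $-1$ otherwise. Indeed, cut the rotator at $u$ into a linear order, let $\beta(a,b)$ be $1$, $0$ or $-1$ according as $a<b$, $a=b$ or $a>b$, and extend $\beta$ biadditively. Then $\omega_u$ is the restriction of $\beta$. This form is twist-free, as explained in the Introduction. Disjoint sets $I,J\subseteq D_u$ \emph{cross} if two darts of $I$ alternate with two darts of $J$. They do not cross if and only if $\omega_u$ vanishes on $Z(I)\times Z(J)$.

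\begin{lem}\label{genus}
A choice of rotators on a graph is planar if and only if its form satisfies {\rm(P2)}.
\end{lem}

\begin{proof}
Contracting a non-loop edge changes neither the genus nor the group of flows. It does not change the pairing either. To see this, cut the rotators at its ends so that its darts come first. The contracted rotator is the concatenation of the two remaining lists. Let $x,y$ be the restrictions of a flow to these lists, and $\tilde x,\tilde y$ those of another flow. The coefficient sums of $x$ and $y$ are opposite, and so are those of $\tilde x$ and $\tilde y$. Hence the mixed terms cancel, and both before and after the contraction the contribution is $\beta(x,\tilde x)+\beta(y,\tilde y)$.

So we may assume that each component has a single vertex. Then both conditions say that no two loops cross.
\end{proof}

We shall use the following observation twice.

\begin{obs}\label{arith}
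For distinct positive integers $m,l$ there are a prime $p$ and an integer $r\geq1$ with $\{m/\gcd(m,r),\,l/\gcd(l,r)\}=\{1,p\}$.
\end{obs}

\begin{proof}
Take a prime $p$ with different exponents in $m$ and $l$, and let $r=\operatorname{lcm}(m,l)/p$.
\end{proof}

\section{Constructing planar rotation systems}\label{construct}

In this section we prove Theorem~\ref{main}. We do so in a version with covers, which is also needed for Theorem~\ref{kura}.

A \emph{labelling} of a link system $L$ in a group $\Gamma$ assigns to each vertex $u$ an element $g(u)\in\Gamma$ such that $g(u')=g(u)^{-1}$. For a subgroup $K$, the \emph{cover} $L_K$ consists of a copy $L\times\{\alpha\}$ of the graph $L$ for every right coset $\alpha$ of $K$. The partner of $(u,\alpha)$ is $(u',\alpha g(u))$. We call $L$ \emph{admissible} if for every cyclic subgroup $K$ the cover $L_K$ has a twist-free planar form, with values in some abelian group.

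\begin{lem}\label{key}
Every finite admissible link system has a planar rotation system.
\end{lem}

Let $L$ be finite and admissible, with maximum degree $\Delta$.

\begin{lem}\label{cubic}
If $\Delta\leq3$, then $L$ has a planar rotation system.
\end{lem}

\begin{proof}
Define an auxiliary graph whose nodes are the two possible rotators at each vertex of degree three. Join $(a\,b\,c)$ to $(a'c'b')$, and also to $(a^*c^*b^*)$ whenever there are three paths as in (T3). Suppose that a walk joins the two rotators at a vertex $u$. Let $h$ be the product of the labels of its steps between partners, and let $K=\langle h\rangle$. In $L_K$ the walk lifts to one that joins the two rotators at $(u,K)$. A planar form is constant along this walk, so it has a 2-twist. This contradicts admissibility.

Hence reversing rotators permutes the components of the auxiliary graph without fixed points. Choose one component from each pair. The rotators in the chosen components satisfy (P1) and (T3), and (T4) is void. By Lemmas~\ref{relations} and~\ref{genus} they give a planar rotation system.
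\end{proof}

From now on let $\Delta\geq4$. A \emph{reduction} of $L$ is a finite admissible link system $L^*$ with two properties. It has maximum degree at most $\Delta$ and fewer vertices of degree $\Delta$ than $L$. And if $L^*$ has a planar rotation system, then so has $L$.

To verify admissibility below, we turn a twist-free planar form on $L_K$ into one on $L^*_K$. The recipe is the same in each copy of $L$, so we suppress the cosets. At each new vertex the form will be, up to sign, the restriction of an old form to a set of darts. Hence it is automatically twist-free.

We call $u$ a \emph{cutvertex} if its darts lie in at least two blocks. Loops and bridges count as blocks.

\begin{lem}\label{join}
If two partners $u,u'$ of degree $\Delta$ are both cutvertices, then $L$ has a reduction.
\end{lem}

\begin{proof}
Identify $D_u$ and $D_{u'}$ with one set $D$. The blocks at $u$ partition $D$ into sets $I_i$, and those at $u'$ partition it into sets $J_j$. Replace $u$ by one vertex $u_i$ for each $I_i$, and $u'$ by one vertex $w_j$ for each $J_j$. This does not change the cycles of the graph. Add a disjoint bipartite graph $B$ with vertices $u_i'$ and $w_j'$, which has an edge $u_i'w_j'$ for each element of $I_i\cap J_j$. Partners are as the notation indicates, with $g(u_i)=1$ and $g(w_j')=g(u)$. This defines $L^*$. All new vertices have degree less than $\Delta$.

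Given a planar form, take its restrictions at the $u_i$ and $w_j$, and their negatives on $B$. Each element of $Z(I_i)$ extends to a flow in the corresponding block, and distinct blocks at $u$ share only $u$. So by (P2) the groups $Z(I_i)$ are pairwise orthogonal. Thus
\begin{equation}\label{orth}
\omega_u(x,\tilde x)=\sum_i\omega_u(x|_{I_i},\tilde x|_{I_i})\qquad\text{for }x,\tilde x\in\bigoplus_iZ(I_i),
\end{equation}
and similarly at $u'$. This gives (P2) outside $B$. A flow of $B$ is an element of $\Zbb^D$ with sum zero on every $I_i$ and every $J_j$. By \eqref{orth}, the pairing of two such flows is $-\omega_u(x,\tilde x)-\omega_{u'}(x,\tilde x)=0$. So $L^*$ is admissible.

Now take a planar rotation system of $L^*$, and consider a component of $B$ in the sphere. For any two consecutive edges at a vertex $w_j'$, draw an arc alongside them that joins their other ends. These arcs have disjoint interiors and connect the vertices $u_i'$ of the component, so they contain a tree spanning these vertices. The boundary of a thin neighbourhood of this tree is a simple closed curve. It crosses each edge of the component once and separates the $u_i'$ from the $w_j'$.

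Read the edges along these curves in the appropriate direction, one component after another. This gives a cyclic order $\sigma$ of $D$ in which no two $I_i$ cross and no two $J_j$ cross. It induces the rotator at each $u_i$ and the reverse of the rotator at each $w_j$. Give $u$ the rotator $\sigma$ and $u'$ its reverse. Then \eqref{orth} holds at $u$ and at $u'$, so by Lemma~\ref{genus} we obtain a planar rotation system of $L$.
\end{proof}

\begin{lem}\label{bundles}
Let $u$ have degree $\Delta$. Suppose that $D_u$ is partitioned into sets $I,J$ of size at least two, whose edges end in two disjoint connected subgraphs of $L-u$, respectively. Then $L$ has a reduction.
\end{lem}

\begin{proof}
Replace $u$ by two vertices $u_1,u_2$ joined by a new edge, where $u_1$ receives $I$ and $u_2$ receives $J$. Do the same at $u'$, match the corresponding new darts, and put $g(u_1)=g(u_2)=g(u)$. The new degrees $|I|+1$ and $|J|+1$ are less than $\Delta$. Contracting the two new edges turns a planar rotation system of this $L^*$ into one of $L$.

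Let a planar form be given. Elements of $Z(I)$ and $Z(J)$ extend to flows that meet only in $u$. So these groups are orthogonal at $u$, and by (P1) also at $u'$. Fix $a\in I$ and $b\in J$. Identify the new dart at $u_1$ with $b$ and the new dart at $u_2$ with $a$, and restrict $\omega_u$ accordingly. Do the same at $u'$. Then (P1) holds.

A flow $z$ has $z_u=x+y+sd$, where $x\in Z(I)$, $y\in Z(J)$, $s\in\Zbb$ and $d=a-b$. The corresponding flow of $L^*$ equals $x+sd$ at $u_1$ and $y+sd$ at $u_2$. By orthogonality,
\[
\omega_u(x+y+sd,\tilde x+\tilde y+\tilde sd)=\omega_u(x+sd,\tilde x+\tilde sd)+\omega_u(y+sd,\tilde y+\tilde sd).
\]
The same holds at $u'$, so (P2) is preserved.
\end{proof}

Two vertices $u,w$ are \emph{twins} if their component is a union of connected subgraphs, called \emph{strands}, that pairwise meet only in $u$ and $w$ and each contain exactly one dart $a$ at $u$ and one dart $a^*$ at $w$.

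\begin{lem}\label{twins}
If $L$ has twins $u,w$ of degree $\Delta$, then it has a reduction.
\end{lem}

\begin{proof}
Delete the strands that are single edges. Remove $u$ and $w$, and close up each other strand by fusing its two end edges into one edge. If $w\neq u'$, make $u'$ and $w'$ partners by $a'\mapsto(a^*)'$, and give $u'$ the new label $g(u')g(w)$. This defines $L^*$.

Restrict a planar form to the remaining vertices. At the new pair, (P1) follows from (P1) and (T3) in $L$. Two flows in a closed strand extend to flows of $L$ along one fixed path through another strand. The extensions are proportional at each vertex of that path, including $u$ and $w$. So these vertices contribute nothing to the pairing, and (P2) holds.

Now take a planar rotation system of $L^*$. Cutting the fused edges, we can draw the strands side by side between $u$ and $w$, in any cyclic order. So all rotators at $u$ and $w$ that are reverse under $a\mapsto a^*$ complete it to a planar choice. If $w\neq u'$, the reverses of the rotators at $u'$ and $w'$ have this property, and we are done.

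Let $w=u'$, and define a permutation $\pi$ of $D_u$ by $(\pi a)'=a^*$. We need a $\pi$-invariant rotator at $u$. Let $K=\langle g(u)\rangle$, and take a twist-free planar form on $L_K$. At $(u,K)$ we get from (P1) and (T3) that
\[
\omega(\pi a,\pi b,\pi c)=\omega(a,b,c).
\]
If $\pi$ had cycles of different lengths, then by Observation~\ref{arith} some power of $\pi$ would have a fixed point $x$ and a cycle $(y_1\dots y_p)$ of prime length. This would be a twist. So all cycles have the same length $m$. Let $Q$ be a list of representatives of the cycles. Then $Q,\pi Q,\dots,\pi^{m-1}Q$ is an invariant rotator.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We use induction on $\Delta$ and then on the number of vertices of degree $\Delta$. By Lemma~\ref{cubic} it suffices to find a reduction when $\Delta\geq4$. By Lemma~\ref{join} we may assume that some vertex $u$ of degree $\Delta$ is not a cutvertex. Then $u$ has no loop, and deleting $u$ from its component leaves a connected graph $H$. Place a token at the end in $H$ of each edge at $u$, and let $T$ be a spanning tree of $H$.

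If some edge of $T$ has at least two tokens on each side, Lemma~\ref{bundles} applies. Otherwise direct each edge of $T$ towards the side with more tokens, and let $w$ be a sink. Each component of $T-w$ has at most one token; call it \emph{loaded} if it has one. Suppose that a path of $H-w$ joins two loaded components, and take a shortest such path. Together with these two components it forms a connected subgraph with two tokens. The vertex $w$ and the other loaded components form a disjoint connected subgraph with the remaining tokens. Again Lemma~\ref{bundles} applies.

In the remaining case each component of $H-w$ has at most one token. Each of them sends an edge to $w$, and each token at $w$ stands for an edge $uw$. As $w$ has degree at most $\Delta$, it has no loop, and each component has exactly one token and exactly one edge to $w$. So $u$ and $w$ are twins, and Lemma~\ref{twins} applies.
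\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{relations} and~\ref{genus}, a planar rotation system defines a homomorphism $\Acal(C)\to\Zbb$ whose form is twist-free. So it excludes twists. Conversely, if $C$ has no twist, then mapping each triod to its class in $\Acal(C)$ is a twist-free planar form. Labelled in the trivial group, the link system of $C$ is admissible. By Lemma~\ref{key} it has a planar rotation system. Now apply Theorem~\ref{top}.
\end{proof}

\begin{eg}\label{primes}
We show that $\hat M_p$ has no $q$-twist with $q\neq p$. For $p=2$ there are too few faces at each edge, so let $p$ be odd. Name the faces at an edge of the circle by $\{\infty\}\cup\Zbb_p$, so that going around the circle adds one. Take the abelian group with generators $\varepsilon_s$ for $0\neq s\in\Zbb_p$ and relations $\varepsilon_{-s}=-\varepsilon_s$. It is free, and $\omega(\infty,i,j)=\varepsilon_{j-i}$ defines a planar form. Its values have $\ell^1$-norm one on the triples containing $\infty$, and three on all others.

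Consider a $q$-twist with common value $t$. As $2t\neq0$, we have $q\geq3$. Comparing norms shows that no $y_i$ is $\infty$. By (T1) we have $qt=\sum_i\varepsilon_{y_{i+1}-y_i}$. So $t$ has norm one and all differences $y_{i+1}-y_i$ are equal. Hence $q=p$.
\end{eg}

\section{Periodic graphs}\label{periodic}

In this section we prove that 2 implies 1 in Theorem~\ref{kura}.

Let $U$ be an immersed graph in $C$. For each vertex of $U$ take a copy of the link graph at its image, with each edge subdivided once. We call $U$ \emph{good} if these copies have planar choices of rotators that are reverse along each edge of $U$. To obtain the \emph{link} $L(U)$, do the following for each edge $e$ of $U$: delete the two vertices that represent $e$, and for each face at $e$ join the two corresponding subdivision vertices by an edge \emph{over} $e$.

Suppose that $U$ has exactly one cycle, and fix an edge $e$ on it. The \emph{winding number} of a closed walk in $L(U)$ is the absolute value of the signed number of its steps over $e$.

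\begin{lem}\label{helly}
If every immersed graph in $C$ with at most one cycle is good, then $C$ has a planar rotation system.
\end{lem}

\begin{proof}
Direct the edges of $C$ and label each by its own generator of a free group. For a cyclic subgroup $K$, the system $L_K$ consists of copies of the link graphs, placed at the vertices of a covering graph of the 1-skeleton. The fundamental group of each component of this graph embeds in a conjugate of $K$. So each component has at most one cycle, and all its finite connected subgraphs are good. By compactness $L_K$ has a planar rotation system, and hence a twist-free planar form. Apply Lemma~\ref{key}.
\end{proof}

If $U$ is a tree, then $L(U)$ is an iterated \emph{vertex sum} in the sense of \cite[Section 3]{C1}. We use three facts proved there. Planar choices on two summands that are reverse at the common vertex induce a planar choice on the sum. If the summands are 2-connected, then so is the sum. And in that case every planar choice on the sum arises in this way.

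Now let $H$ be a 2-connected graph with non-adjacent vertices $u,u'$ and a bijection $a\mapsto a'$ between their darts. The \emph{periodic graph} $G$ consists of copies $H^i$ of $H-u-u'$ for $i\in\Zbb$, joined by edge sets $X_i$. For each $a\in D_u$, the set $X_i$ has an edge from the far end of $a'$ in $H^i$ to the far end of $a$ in $H^{i+1}$. Let $\tau$ be the shift to the right, and let $G_n=G/\tau^n$. Winding numbers in $G_n$ count the steps in the image of $X_0$. Let $H_n$ be the vertex sum of $n$ copies of $H$ in a row. It consists of $n$ consecutive copies in $G$, with $u$ on the left and $u'$ on the right, and it is 2-connected.

\begin{lem}\label{per}
Suppose that all $H_n$ are planar, and that no $G_n$ has two disjoint cycles whose winding numbers are $1$ and a prime. Then $H$ has a planar choice of rotators that are reverse at $u$ and $u'$.
\end{lem}

\begin{proof}
A cycle of $G_n$ with winding number $m>0$ lifts to cycles of $G_{nr}$ with winding number $m/\gcd(m,r)$. So by Observation~\ref{arith}:
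\begin{equation}\label{nowind}
\text{no $G_n$ has disjoint cycles with distinct positive winding numbers.}
\end{equation}

Consider the separations $(A,B)$ of $G$ such that $A\setminus B$ contains all copies far to the left and $B\setminus A$ all copies far to the right. Let $k$ be the minimum of their orders $|A\cap B|$. By submodularity, if $(A,B)$ and $(\tilde A,\tilde B)$ have order $k$, then so has $(A\cap\tilde A,B\cup\tilde B)$. Combining sufficiently many consecutive translates in this way, we find $(A,B)$ of order $k$ with $A\subseteq\tau A$ and $\tau B\subseteq B$.

Let $S=A\cap B$, and let $D$ be the subgraph induced by $B\cap\tau A$, without the edges inside $S$. Then $G$ arises from disjoint copies of $D$ in a row by identifying, for each $s\in S$, the vertex $\tau s$ of one copy with the vertex $s$ of the next. A set meeting all $S$--$\tau S$ paths of $D$ separates the far left of $G$ from the far right. So by Menger's theorem $D$ has $k$ disjoint $S$--$\tau S$ paths, some possibly trivial. Their translates combine to $k$ disjoint two-way infinite paths, which we call \emph{lines}. The shift induces a permutation $\pi$ of the lines.

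For $i<j$, let $D[i,j]$ be the union of $\tau^iD,\dots,\tau^{j-1}D$ with two new vertices, the \emph{poles}, joined to $\tau^iS$ and to $\tau^jS$, respectively. Contracting along the lines shows that $D[i,j]$ is a minor of some $H_n$. So it is planar. In a plane embedding, the lines appear as paths between the poles in some cyclic order.

Let $J$ be the graph on the set of lines in which two lines are adjacent if a path of $G$ joins them and has no inner vertex on a line. Then $\pi$ is an automorphism of $J$. Call a cyclic order of the lines \emph{suitable} if adjacent lines are consecutive in it. A plane embedding of a large $D[i,j]$ yields a suitable order. So $J$ is a cycle or a disjoint union of paths.

\begin{sublem}
There is a suitable $\pi$-invariant cyclic order $\rho$.
\end{sublem}

\begin{proof}
We may assume that $k\geq3$. An orbit of $m$ lines projects to a cycle of $G_1$ with winding number $m$, and distinct orbits give disjoint cycles. By \eqref{nowind}, all orbits have the same size $m$. So a power of $\pi$ that fixes a line is the identity.

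Suppose that some $\pi^j$ with $j>0$ swaps two adjacent lines $R_1$ and $R_2$. Then all orbits of $\pi^j$ have size two, so a third line projects to a cycle of $G_j$ with winding number two. For a vertex $x$ of $R_1$, there is a path from $x$ to $\tau^jx\in R_2$ that avoids all other lines. It projects to a closed walk with winding number one that avoids that cycle. The walk contains a cycle with odd winding number, contradicting \eqref{nowind}.

Thus no non-trivial power of $\pi$ fixes a vertex or reverses an edge of $J$. If $J$ is a cycle, then $\pi$ is a rotation of it and we are done. Otherwise no non-trivial power maps a component of $J$ to itself. Choose one component from each orbit, and concatenate these paths to a list $Q$. Let $\rho$ be $Q,\pi Q,\dots,\pi^{m-1}Q$.
\end{proof}

\begin{sublem}
$D[0,1]$ has a plane embedding with the lines in the order $\rho$.
\end{sublem}

\begin{proof}
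From a large $D[i,j]$ it inherits an embedding with a suitable order. If $J$ is connected, the suitable order is unique up to reversal, so we take this embedding or its mirror image.

Let $J$ be disconnected. Every component of $D$ meets a line, since the $H_n$ are connected. The lines it meets lie in one component of $J$. So $D$ is a disjoint union of graphs $D_Q$, one for each component $Q$ of $J$. Restrict the embedding to the poles, $D_Q$ and one line outside $Q$, and cut the sphere along that line. This draws $D_Q$ in a disc with the poles on its boundary and the lines in the order of the path $Q$. Place these discs side by side as $\rho$ prescribes, mirrored where necessary.
\end{proof}

Remove small discs around the poles of this embedding. Glue the two boundary circles so that the edge at $\tau s$ continues as the edge at $s$. As $\rho$ is $\pi$-invariant, we can do this so that the result is a torus. Pass to the infinite cyclic cover and contract the glued edges, which form finite paths. We obtain an embedding of $G$ in a cylinder on which $\tau$ acts as a translation. It induces plane embeddings of all $D[i,j]$. Each of these arises from the larger ones by deletions and contractions, and $\tau$ maps the embedding of $D[i,j]$ to that of $D[i+1,j+1]$.

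Since $H_n-u'$ is connected, each vertex to the left of $X_0$ is joined to the far left by a path avoiding $X_0$. The same holds on the right. So in a large $D[i,j]$ both sides of the cut $X_0$ are connected. Contracting one side or the other gives two mutually reverse cyclic orders of $X_0$, and these do not depend on $i$ and $j$. Hence $\tau$ maps them to the corresponding orders of $X_1$. Now contract everything to the left of $X_0$ to a vertex $u$, and everything to the right of $X_1$ to a vertex $u'$, deleting loops. This is the required embedding of $H$.
\end{proof}

\begin{lem}\label{twoone}
A locally 2-connected simplicial complex that satisfies condition 2 of Theorem~\ref{kura} has a planar rotation system.
\end{lem}

\begin{proof}
Immersed trees are good by the facts on vertex sums. Let $U$ be an immersed graph with exactly one cycle, and let $e$ be an edge of that cycle. Let $H=L(U-e)$, and let $u,u'$ be its two vertices representing $e$. Then $H_n$ is the link of an immersed tree made of $n$ copies of $U-e$, and $G_n$ is the link of the connected $n$-fold cover of $U$. So Lemma~\ref{per} applies, and $U$ is good. Lemma~\ref{helly} completes the proof.
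\end{proof}

\section{Immersed space minors}\label{minors}

In this section we define the minor relation and prove Theorems~\ref{kura} and~\ref{sharp}.

\subsection{Basic properties}

From now on complexes are considered up to piecewise linear homeomorphism. We call a complex \emph{thickenable} if it has a planar rotation system. This does not depend on the triangulation. An \emph{immersion} is a locally injective piecewise linear map.

Let $e=vw$ be an edge of a simplicial complex. To \emph{split $e$ at $v$}, replace $v$ and $e$ by one vertex $v_Q$ and one edge $v_Qw$ for each component $Q$ of $L(v)-e$. Every other edge at $v$, and every face at $v$, belongs to a unique $Q$ and is attached to $v_Q$. Copies of $e$ that lie in no face are discarded.

An \emph{immersed space minor} is obtained by a sequence of the following operations:
\begin{enumerate}
\item passing to a complex that has an immersion into the current one;
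\item contracting an edge of some triangulation;
\item splitting an edge of some triangulation at an endvertex.
\end{enumerate}

\begin{lem}\label{closed}
Immersed space minors of thickenable complexes are thickenable.
\end{lem}

\begin{proof}
After subdividing, an immersion is simplicial and embeds link graphs in link graphs. So we can pull back the rotators. Contracting an edge replaces two link graphs by their vertex sum. If we split $e=vw$ at $v$, the link graphs at the $v_Q$ are subgraphs of $L(v)$. By (T4), the sets of faces at $e$ that belong to distinct components $Q$ do not cross. So in the embedding of $L(w)$ the vertex $e$ can be replaced by disjoint stars, one for each of these sets.
\end{proof}

\subsection{A Kuratowski theorem}

For an immersed graph $U$ there is a natural map $L(U)\to U$. It sends the edges over $e$ to $e$, and the rest of each link graph to its vertex. Its mapping cylinder $N(U)$ is a thin neighbourhood of $U$ and immerses in $C$.

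\begin{proof}[Proof of Theorem~\ref{kura}]
By Lemma~\ref{twoone} and Theorem~\ref{top}, 2 implies 1. The two cones have a non-planar link graph, and $M_p$ has a twist. So no member of $\Pcal$ is thickenable, and 1 implies 3 by Lemma~\ref{closed}.

Suppose that 2 fails. If $U$ is a tree with a non-planar link, contract $U$ in $N(U)$. The result is the cone over $L(U)$. By Kuratowski's theorem it has a subspace homeomorphic to the cone over $K_5$ or $K_{3,3}$.

Otherwise some $U$ has a unique cycle $o$, and $L(U)$ has disjoint cycles with winding numbers $1$ and $p$. Restrict $N(U)$ to the mapping cylinder of these two cycles, and contract the edges of $U$ outside $o$. We get $o$ with two annuli attached along closed walks of degrees $1$ and $p$.

Suppose that one of the walks runs along an edge $e$ to a vertex $v$ and immediately returns. Each such turn gives its own component of $L(v)-e$. The only other component is the one containing the second edge of $o$ at $v$. So splitting $e$ at $v$ gives a complex of the same kind in which these turns are removed from the walks. After finitely many steps no turn is left, and the complex is $M_p$. Hence 3 fails.
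\end{proof}

\begin{rem}
No $M_p$ can be dropped from $\Pcal$. Consider the complexes whose edges can be labelled in $\Zbb_p$ so that the $p$-sheeted cover of the link system has a planar rotation system. Only labels of edges with at least three faces matter, so the triangulation is irrelevant. The proof of Lemma~\ref{closed} shows that this class is closed under the three operations; before contracting an edge, renumber the sheets at one endvertex to make its label zero. The class contains $\hat M_p$, but no member of $\Pcal$ other than $M_p$.
\end{rem}

\subsection{Link graphs with cutvertices}

We now construct the complexes $C_n$, $n\geq2$, that prove Theorem~\ref{sharp}. Start with a cycle $o$ with vertices $v_i,w_i$ and edges $e_i=v_iw_i$ and $f_i=w_{i-1}v_i$, where $i\in\Zbb_n$. We prescribe the link graphs.
\begin{itemize}
\item $L(v_i)$ is the wheel with hub $e_i$ and rim $f_i,r_1,r_2,r_3$. We number the faces at $e_i$ so that $0$ is the spoke to $f_i$, and $j$ is the spoke to $r_j$ for $j=1,2,3$.
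\item $L(w_i)$ consists of three internally disjoint paths from $e_i$ to $f_{i+1}$, starting with the faces $1,2,3$, and a pendant edge at $e_i$ for the face $0$.
\end{itemize}
Along $f_{i+1}$, the path starting with $1$ is matched with the rim edge to $r_1$. The other two darts can be matched in two ways. As the wheel is 3-connected, the rotator at $f_i$ determines that at $e_i$, which determines that at $f_{i+1}$. Choose the matchings so that after one round the rotator comes back reversed.

These data define $L(o)$ and $N(o)$. The vertices $r_1$ lie on a cycle of $L(o)$ with winding number one. Let $C_n$ be $N(o)$ with a disc attached along this cycle. Then $C_n$ is simply connected and not thickenable. Outside $o$, the only edges with more than two faces are the edges $r_j$ at the $v_i$. The link graph at the far end of such an edge has at most one cycle, so both rotators are planar there.

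A \emph{quadruple line} of a complex is a component of the set of points whose link consists of four internally disjoint paths between two vertices.

\begin{lem}\label{large}
Every immersed space minor of $C_n$ that is not thickenable has at least $n$ quadruple lines.
\end{lem}

\begin{proof}
The \emph{singular set} of a complex is the union of the closed edges with at least three faces. Say that $Y$ is \emph{modelled on} $X$ if a neighbourhood of the singular set of $Y$ immerses in $X$. This relation is transitive. Let $\Kcal$ be the class of complexes $Y/F$, where $Y$ is modelled on $C_n$ and $F$ is a forest in $Y$ whose components are contracted. Edges of $Y$ need not lie in a face.

\begin{sublem}
Every immersed space minor of $C_n$ is in $\Kcal$.
\end{sublem}

\begin{proof}
Let $X=Y/F$ be in $\Kcal$. A component $T$ of $F$ becomes a point $x_T$ with link $L(T)$. We recover $Y$ by replacing a small cone around each $x_T$ by the mapping cylinder of $L(T)\to T$. The preimage of an arc of $X$ is then a tree in $Y$. So $\Kcal$ is closed under contractions.

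Let $X'$ be modelled on $X$. Each singular point of $X'$ that is mapped to $x_T$ has a neighbourhood that is a cone over a subspace of $L(T)$. Replace this cone by the mapping cylinder of the map from that subspace to $T$. The result is modelled on $Y$, and contracting the copies of $T$ gives $X'$. So $X'\in\Kcal$. In particular, $\Kcal$ is closed under immersions.

Finally, let $m$ be the midpoint of an edge $e=vw$ of $X$. Splitting $e$ at $v$ is the same as splitting $vm$ at $v$ and then contracting $mw$. So it suffices to show that splitting $vm$ gives a complex modelled on $X$. Note that $e$ has at most four faces. If some copy of $vm$ has at least three faces, then any other copy has just one. Near the singular set we have then only separated the copies of $v$ and trimmed at most one face, which gives an immersion in $X$. Otherwise no copy of $vm$ is singular. The link at $m$ then consists of cycles and pendant edges at the vertex $mw$, one for each copy, and it embeds in $L(v)$ in a way that respects the faces at $e$. We get an immersion by mapping $m$ and all $v_Q$ to $v$, and $mw$ onto $e$.
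\end{proof}

Now let $X=Y/F$ be in $\Kcal$ and not thickenable. Triangulate so that $F$ is a subcomplex and the immersion is simplicial.

\begin{sublem}\label{survive}
For each $i$, some edge of $Y$ over $e_i$ has four faces and is not in $F$.
\end{sublem}

\begin{proof}
Suppose that this fails for $i$. Choose planar rotators on the link graphs of $C_n$ that are reverse along all edges except $f_i$. Pull them back to $Y$, placing the conflict at the points $y$ over $v_i$. We repair it at each such $y$. The repairs are independent, since by local injectivity the lifts of $e_i$ and of the $r_j$ that start at distinct points $y$ are disjoint.

Follow the lift of $e_i$ from $y$ for as long as all four faces continue without interruption. This path, which may be trivial, lies in $F$. Contract it. The resulting link is a subspace of the wheel in which some spoke $c$ is broken. If the path reaches a point over $w_i$, we take $c=0$.

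If $c=0$, the dart of this spoke at $f_i$ is pendant or missing. So we may reverse the rotator at $f_i$ alone, which removes the conflict.

If $c\neq0$, mirror the whole wheel. Then move the dart $c$ at the hub, which is pendant or missing, so that $1,2,3$ regain their former cyclic order. Use this rotator on the rest of the lift of $e_i$. This is consistent over $w_i$, because the face $0$ is pendant there. Also reverse the rotators along the lifts of the $r_j$, which is consistent at their far ends.

So contracting a part of $F$ makes $Y$ thickenable. By Lemma~\ref{closed}, $X$ is thickenable, a contradiction.
\end{proof}

Two adjacent edges of $Y$ with four faces lie over the same $e_i$. Hence a path of $F$ that joins such edges over distinct $e_i$ contains an edge with at most three faces. In the link graph of $X$, the two edges are then separated by a cut of size at most three. So each quadruple line of $X$ lies over a single $e_i$. By Sublemma~\ref{survive} there are at least $n$ quadruple lines.
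\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $\mathcal F$ is such a set. By Whitehead's theorem \cite{Wh}, every open orientable 3-manifold has a piecewise linear immersion in 3-space. So every thickenable complex immerses in the 2-skeleton of a triangulated ball, which is simply connected and embeddable. Hence no member of $\mathcal F$ is thickenable.

The members of $\Pcal$ have at most five quadruple lines. Choose $n$ larger than the number of quadruple lines of any member of $\Pcal\cup\mathcal F$. By Lemma~\ref{large}, the complex $C_n$ has no immersed space minor in $\Pcal\cup\mathcal F$. But it is simply connected and does not embed.
\end{proof}

\section{Concluding remarks}

Simple connectedness entered the proofs of Theorems~\ref{main} and~\ref{kura} only through Theorem~\ref{top}. So both hold for complexes that are not simply connected, with `some orientable 3-manifold' in place of `3-space'. We collect the statements that need no assumption on the complex.

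\begin{thm}
For every 2-dimensional simplicial complex $C$, the following are equivalent.
\begin{enumerate}
\item $C$ embeds in some orientable 3-manifold.
\item $C$ has no $p$-twist for any prime $p$.
\item For each triod $t$ there is a homomorphism $\Acal(C)\to\mathbb R$ that maps $t$ to $1$ and all triods into $[-1,1]$.
\item Every immersed graph with at most one cycle is good.
\end{enumerate}
\end{thm}

\begin{proof}
The proof of Theorem~\ref{main} shows that 1 and 2 are equivalent. A planar rotation system gives 4, and it or its reverse gives 3. By Lemma~\ref{helly}, 4 implies 1. Finally, a $p$-twist with common value $t$ satisfies $pt=\sum_{i=2}^{p-1}[y_1,y_i,y_{i+1}]$ by (T1). The sum has only $p-2$ terms, so 3 implies 2.
\end{proof}

By the proof of Lemma~\ref{relations}, the relations (T3) and (T4) are needed only for pairs of fundamental cycles. So condition 3 is a linear program of polynomial size that can be read off from $C$ directly. This does not improve on the quadratic running time of \cite{BFR}.

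Theorem~\ref{sharp} concerns immersed space minors. We do not know whether it remains true if the face contractions of \cite{C1} are allowed as well.

\end{document}
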